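\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\A}{\mathbb A}
\newcommand{\Sa}{\mathbb S}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\Hc}{\mathcal H}
\newcommand{\G}{\mathcal G}
\newcommand{\Oc}{\mathcal O}
\newcommand{\bK}{\mathbf K}
\newcommand{\bV}{\mathbf V}
\newcommand{\bU}{\mathbf U}
\newcommand{\diff}{\mathrm d}
\newcommand{\m}{\mathrm m}

\begin{document}

\title[Integral Morse homology for the Hamiltonian action]{Integral Morse homology for the Hamiltonian action in cotangent bundles: the full Sobolev range}
\author{Claude}
\date{Autonomous unpublished manuscript}

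\begin{abstract}
Consider the loops in $T^*M$ whose base and fiber components have Sobolev regularity $s$ and $1-s$. We construct a Morse complex with integer coefficients for the Hamiltonian action on this space, for every closed manifold $M$ and every $s\in(1/2,1]$. The Hamiltonian need not be convex, and its growth may reach the critical Sobolev exponent. The homology of the complex is the untwisted integral homology of the free loop space of $M$. For strictly convex Hamiltonians the isomorphism respects the action filtrations. This extends a theorem of Asselle and Starostka, which concerns $\Z_2$-coefficients, $s\in(1/2,3/4)$, and Hamiltonians that are convex and quadratic at infinity. The proof uses the Cartan development to build a smooth pseudo-gradient vector field whose connecting orbits lie in finite dimensional invariant submanifolds.
\end{abstract}

\maketitle
\tableofcontents

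\section{Introduction}

Let $M$ be a closed manifold and let $H:\T\times T^*M\to\R$, $\T=\R/\Z$, be a smooth Hamiltonian. Its one-periodic orbits are the critical points of the \emph{Hamiltonian action}
$$\A_H(q,p)=\int_0^1p[\dot q]\,\diff t-\int_0^1H(t,q,p)\,\diff t .$$
They all have infinite Morse index and co-index, so classical Morse theory does not detect them. In $\R^{2n}$ and on tori, Rabinowitz \cite{Rab} and Conley and Zehnder \cite{CZ} overcame this by finite dimensional approximation. The natural loop space there is $H^{1/2}$, which has no good analogue for a general manifold. Floer \cite{Fl} replaced the gradient flow by an elliptic equation. The Floer homology of $T^*M$ is the homology of the free loop space $\Lambda M$ \cite{Vit,SW,AS06}, up to a twist in the signs which was detected by Kragh \cite{Kr}, see \cite{Abo,AS14}.

Asselle and Starostka \cite{ASt20} returned to genuine flows by working on the Hilbert bundle $\M^{1-s}$ of pairs $(q,p)$, where $q\in H^s(\T,M)$ and $p$ is an $H^{1-s}$-section of $q^*T^*M$. Their main result \cite[Theorem 1.2]{ASt22} concerns $s\in(1/2,3/4)$ and Hamiltonians equal to $\frac12|p-\theta_q|^2+U(t,q)$ outside a compact set. It states that $\A_H:\M^{1-s}\to\R$ has a Morse complex with $\Z_2$-coefficients, in the sense of Abbondandolo and Majer \cite{AM05}, which computes $H_*(\Lambda M;\Z_2)$. The bound $s<3/4$ serves to make $\A_H$ of class $C^3$. The endpoint $s=1$ is excluded there because the Hamiltonian term no longer has compact gradient. The authors also ask how orientations would enter the comparison with $\Lambda M$. We know of no later improvement of this theorem.

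In this paper we treat the whole range $s\in(1/2,1]$, over the integers and without convexity. Let
$$\nu:=\frac2{2s-1}\in[2,+\infty)$$
be the critical exponent of the embedding $H^{1-s}\subset L^\nu$. We assume that, for some $c>0$ and all large $|p|$,
\begin{align}
|p|+|\partial_qH|+|p|\,|\partial_pH|&\le c\,(p\cdot\partial_pH-H),\tag{H1}\\
|\partial_pH|&\le c\,|p|^{\nu-1}.\tag{H2}
\end{align}
Norms and the horizontal derivative $\partial_q$ refer to a Riemannian metric, whose choice is irrelevant. For every $s\in(1/2,1]$ these conditions hold for the Hamiltonians of \cite{ASt22}. They also hold for the larger class of \cite{AS06}, defined by $p\cdot\partial_pH-H\ge h_0|p|^2-h_1$ with $h_0>0$, $|\partial_qH|\le h_2(1+|p|^2)$ and $|\partial_pH|\le h_2(1+|p|)$.

\begin{thm}\label{thm:main}
Let $M$ be a closed manifold, orientable or not, and let $s\in(1/2,1]$. Assume that $H$ satisfies {\rm(H1)} and {\rm(H2)} and that its one-periodic orbits are non-degenerate. Then:
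\begin{enumerate}
\item $\A_H:\M^{1-s}\to\R$ has a smooth complete negative pseudo-gradient vector field which is admissible (Definition~\ref{dfn:adm}) and Morse--Smale to every order.
\item For every such vector field, the intersections $W^u(x)\cap W^s(y)$ are pre-compact orientable manifolds of dimension $\m(x)-\m(y)$, where $\m$ is the relative Morse index. The signed count of flow lines defines a Morse complex with integer coefficients.
\item The homology of this complex satisfies
$$HM_*(\A_H;\Z)\cong H_*(\Lambda M;\Z),$$
and likewise with coefficients in any local system on $\Lambda M$. In particular, it does not depend on $H$, on $s$, or on the vector field.
\end{enumerate}
\end{thm}

\begin{rmk}
The ranges are optimal. For $s\le1/2$ the loops $q$ need not be continuous, and for $s>1$ the component $p$ is only a distribution. If $H$ is positive and fiberwise homogeneous of degree $m$ at infinity, then (H1) and (H2) hold exactly when $1<m\le\nu$. For $m>\nu$ the action takes the value $-\infty$, since $t^{-1/m}\in H^{1-s}$. For $m=1$ the conclusion fails in general: if $|\partial_pH|$ is uniformly small, there are no non-contractible orbits. \qed
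\end{rmk}

Theorem~\ref{thm:main} answers the question about orientations: the natural signs of the Morse complex produce no twist. By \cite{AS06,AS14}, for oriented $M$ the integral Morse homology is therefore isomorphic to the homology of the \emph{twisted} Floer complex. With $\Z_2$-coefficients it is the usual Floer homology of $T^*M$. With the standard signs the two theories can differ: Seidel showed that the standard rational Floer homology of $T^*\mathbb{CP}^2$ vanishes, see \cite{AS14}.

For convex Hamiltonians we also determine the homology $HM_*^{<a}$ of the subcomplex generated by the orbits of action less than $a$.

\begin{thm}\label{thm:filtered}
Assume in addition that $H$ is strictly convex on the fibers. Let $L$ be its Fenchel dual, and choose $r\ge2$ with $L=O(|v|^r)$; such an $r$ always exists. Then there are isomorphisms
$$HM^{<a}_*(\A_H;\Z)\cong H_*\Big(\Big\{q\in W^{1,r}(\T,M)\ \Big|\ \int_0^1L(t,q,\dot q)\,\diff t<a\Big\};\Z\Big),\qquad a\in\R,$$
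which commute with the maps induced by increasing $a$.
\end{thm}

We do not compare the Morse and Floer complexes directly, and for non-convex $H$ we do not compare their action filtrations.

The idea of the proof is to write loops in a parallel frame. The Liouville term then becomes a fixed bilinear form on the whole space, and the condition that a path be closed has finite codimension. Below any action level we can thus choose a pseudo-gradient which acts on all but finitely many modes by a $2\times2$ linear system. A cone condition forces these modes to vanish along connecting orbits. Compactness, transversality and orientations become finite dimensional questions, and $\A_H$ only needs to be $C^1$.

Several ingredients have precedents. The development was used to parametrize path spaces by Eells and Elworthy \cite{EE}. Finite dimensional models of the action in cotangent bundles are due to Viterbo \cite{Vit} and Kragh \cite{Kr}. Smooth pseudo-gradients for functionals of low regularity were built by Abbondandolo and Schwarz \cite{AS09}. Asselle, Cingolani and Starostka \cite{ACS} use such vector fields for strongly indefinite elliptic systems on linear Banach spaces. Our comparison map takes the full fibers over a cycle of loops, in the spirit of \cite{AS06}, of \cite[Section 6]{AS15}, and of Lipyanskiy's semi-infinite cycles \cite{Lip}.

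\begin{rmk}
We use no result of \cite{ASt22}, and in particular not its essential subbundle. The proof of Proposition 3.1 in its arXiv version uses the identity $TA^{-1}=A^*T$, where $T:\R^n\to(\R^n)^*$ is the Euclidean identification and $A$ is the differential of a change of coordinates. This identity requires $A$ to be orthogonal. With parallel frames the issue does not arise. \qed
\end{rmk}

The paper is organized as follows.
\begin{itemize}
\item Section 2 sets up the coordinates and the basic estimates.
\item Section 3 constructs admissible pseudo-gradient vector fields.
\item Section 4 proves pre-compactness and defines the relative Morse index.
\item Section 5 establishes transversality.
\item Section 6 defines the signs and the Morse complex.
\item Section 7 computes its homology.
\end{itemize}

\section{Preliminaries}

\subsection{The functional setting}
Fix a Riemannian metric on $M$, identify $T^*M$ with $TM$, and let $n=\dim M$. For $-1/2<r\le1$ we give $H^r:=H^r(0,1)$ the norm $\|f\|_r^2=\sum_{k\ge0}(1+k^2)^r\hat f_k^2$, where $\hat f_k$ are the coefficients of $f$ in the orthonormal cosine basis. We use the following standard facts \cite{RS}, for $\sigma\in(1/2,1]$ and $|r|<1/2$.
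\begin{itemize}
\item $H^\sigma\subset C^0$, and $f\mapsto(f(0),\dot f)$ is an isomorphism $H^\sigma\to\R\times H^{\sigma-1}$. Composition with a smooth function is a smooth self-map of $H^\sigma$, Lipschitz on bounded sets.
\item The product $H^\sigma\times H^r\to H^r$ is continuous, and $H^{-r}$ is dual to $H^r$.
\item Restriction to subintervals and extension by zero are bounded on $H^r$. Hence $H^r=H^r(\T)$, and continuous functions that are piecewise $H^\sigma$ lie in $H^\sigma$.
\end{itemize}
In particular, periodicity imposes the condition $q(0)=q(1)$ on $q$ and no condition on $p$. Let $O(M)$ be the orthonormal frame bundle. We regard its points as isometries $e:\R^n\to T_qM$.

\begin{lem}\label{lem:dev}
Let $\sigma\in(1/2,1]$. A path $q\in H^\sigma([0,1],M)$ and a frame at $q(0)$ determine a parallel frame $e\in H^\sigma([0,1],O(M))$ along $q$, which depends smoothly on these data. The map
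$$q\mapsto\big(q(0),\,e(0)e^{-1}\dot q\big)$$
is a diffeomorphism from $H^\sigma([0,1],M)$ onto the Hilbert bundle $H^{\sigma-1}\otimes TM$ over $M$.
\end{lem}

\begin{proof}
Let $A:\R^N\to\mathrm{Hom}(\R^k,\R^N)$ be smooth with compact support. We claim that the Young type equation $\dot e=A(e)v$, $e(0)=e_0$, has a unique solution $e\in H^\sigma$ for every $v\in H^{\sigma-1}$, and that $e$ is smooth in $(e_0,v)$.

If $\|v\|_{\sigma-1}$ is below a constant depending only on $A$, then $e\mapsto e_0+\int_0^\cdot A(e)v$ is a contraction of the unit ball around the constant $e_0$. Its fixed point is smooth in the parameters. For an interval $I=[t_0,t_0+\ell]$ put $v^I(t)=\ell v(t_0+\ell t)$. A function $\phi\in H^{1-\sigma}$, rescaled to $I$ and extended by zero, has norm at most $C\ell^{\sigma-1/2}\|\phi\|_{1-\sigma}$. By duality,
$$\|v^I\|_{\sigma-1}\le C\ell^{\sigma-1/2}\|v\|_{\sigma-1}.$$
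We can therefore solve successively on the intervals of a fine subdivision, chosen uniformly for bounded $v$, and concatenate. The same estimate for $\dot e$ shows that on short intervals every solution lies in the above ball. This gives uniqueness and proves the claim.

Embed $M\subset\R^k$ isometrically, and embed $O(M)\subset\R^N$. First let $A(e)v$ be the horizontal lift at $e$ of the tangential part of $v\in\R^k$, and take $v=\dot q$. This defines the parallel frame. Next let $A(e)v$ be the horizontal lift of $ev$, for $v\in\R^n$. This defines the development of $v$. For smooth data the solutions stay in $O(M)$, and the two constructions are $O(n)$-equivariant and inverse to each other. Smooth data are dense, so the same holds in general.
\end{proof}

Let $K:=H^{1-s}$, with inner product $(\cdot,\cdot)$ and norm $\|\cdot\|$. Let $J:K\to H^{s-1}$ be the Riesz isomorphism, so that $(w,p)=\int_0^1Jw\cdot p$. It multiplies the $k$-th coefficient by $(1+k^2)^{1-s}$. Fix $\sigma\in(1/2,s)$, put $|w|_*:=\|Jw\|_{\sigma-1}$, and let $\hat K$ be the completion of $K$ for this norm. The inclusion $K\subset\hat K$ is compact. Boldface denotes the tensor product with $TM$; for instance $\bK=K\otimes TM$.

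By Lemma~\ref{lem:dev}, developing $Jw$ from $u$ identifies the points $b=(u,w)$ of $\bK$ with $H^s$-paths, and those of $\hat\bK$ with $H^\sigma$-paths. Let $B\subset\bK$ and $\hat B\subset\hat\bK$ be the closed submanifolds of loops. The inclusion $B\subset\Lambda M$ is a homotopy equivalence. Writing $p$ in the parallel frame identifies $\M^{1-s}$ with
$$E:=\{(u,w,p)\mid (u,w)\in B,\ p\in\bK_u\}.$$
For $e\in O(M)$ over $q$ and $p\in\R^n$ put $h(t,e,p):=H(t,q,ep)$. Choose a frame at $u$ and let $e_b$ be the parallel frame along $b$. Then $\A:=\A_H$ takes the form
$$\A(u,w,p)=(w,p)-\Hc(u,w,p),\qquad\Hc:=\int_0^1h(t,e_b(t),p(t))\,\diff t .$$
Using the Levi-Civita connection on $\bK$, we write tangent vectors to $E$ as $\xi=(\xi^u,\xi^w,\xi^p)\in T_uM\oplus\bK_u\oplus\bK_u$. The corresponding Riemannian metric on $E$ is complete.

\subsection{Galerkin spaces}
Let $\mathcal D:=\{f\in K\mid f,Jf\in C^0\}$. It contains the cosine polynomials, so it is dense in $K$. A smooth function $f$ on $[0,1]$ has $\hat f_k=O(k^{-2})$, so both $f$ and $J^{-1}f$ belong to $\mathcal D$.

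A \emph{Galerkin space} is a finite dimensional subspace $V\subset\mathcal D$. The bundle $\bV$ has rank $d_V:=n\dim V$, and both $\bV$ and $\bV^\perp$ are parallel in $\bK$. We set
$$B_V:=B\cap\bV,\qquad E_V:=\{(u,w,p)\in E\mid w,p\in\bV\},\qquad B(R):=B\cap\{\|w\|\le R\}.$$
The set $B(R)$ is compact in $\hat B$. For $b=(u,w)\in\hat B$, let $\Gamma_b:\hat\bK_u\to T_uM$ be the derivative in $w$ of the end point of the development. It is onto by Lemma~\ref{lem:dev}.

\begin{lem}\label{lem:constraint}
For every $R>0$ there is a Galerkin space $V_R$ with the following properties.
\begin{enumerate}
\item For $b$ near $B(R)$ in $\hat B$, the map $\Gamma_b$ has a right inverse $\Gamma_b^+$ with values in $\bV_R$, depending smoothly on $b$.
\item On a neighborhood of $B(R)$ in $\hat\bK$ there is a continuous fiber preserving map $\vartheta$ into $\bV_R$ such that $\vartheta=0$ on $B(R)$, $\|\vartheta\|\le1$, and $(u,w+\vartheta(u,w))\in\hat B$.
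\end{enumerate}
\end{lem}

\begin{proof}
Since $\mathcal D$ is dense and $B(R)$ is compact, $\Gamma_b|_{\bV_R}$ is onto near $B(R)$ for a suitable $V_R$. Let $\Gamma_b^+$ be its right inverse of least norm.

Consider the map $(b,\zeta)\mapsto(u,w+\Gamma_b^+\zeta)\in\hat\bK$, where $b\in\hat B$ and $\zeta\in T_uM$. It is a local diffeomorphism along $\zeta=0$, and it is injective on the compact set $B(R)\times\{0\}$. Hence it is a diffeomorphism on a neighborhood of this set. On the image define $\vartheta:=-\Gamma_b^+\zeta$, and shrink the neighborhood so that $\|\vartheta\|\le1$.
\end{proof}

Put $\Pi_b:=\mathrm{id}-\Gamma_b^+\Gamma_b$. Then $(0,\Pi_b\zeta,\pi)$ is tangent to $E$ for all $\zeta,\pi\in\bK_u$. For $V\supset V_R$, the spaces
$$\mathcal T_V:=\{\xi\in TE\mid\xi^w,\xi^p\in\bV\}$$
form a smooth subbundle near $\{\|w\|\le R\}$. There $E_V$ is a submanifold of dimension $2d_V$ with tangent bundle $\mathcal T_V$. Every tangent vector is the sum of an element of $\mathcal T_{V_R}$ and a vector $(0,\Pi_b\zeta,\pi)$. Hence, if the spaces $V$ increase and have dense union in $K$, the spaces $\mathcal T_V$ have dense union in each tangent space.

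\subsection{Estimates for the action}
Put $G:=p\cdot\partial_ph-h$. After subtracting a constant from $H$, which merely shifts the action, we may assume $G\ge1$. Then (H1) and (H2) give, everywhere,
\begin{equation}\label{eq:G}
|p|+|\partial_eh|+(1+|p|)|\partial_ph|\le\kappa\,G,\qquad |h|+G\le C(1+|p|)^\nu,
\end{equation}
for some $\kappa>1$. Here and below $C$ denotes constants that may change from line to line.

\begin{lem}\label{lem:scale}
If $\mathrm{dist}(e,e')\le\varepsilon$ and $\lambda\ge\exp(\kappa\varepsilon)$, then
$$h(t,e',\lambda p)\ge\lambda\big(h(t,e,p)+\varepsilon|p|\big).$$
\end{lem}

\begin{proof}
Let $e_\tau$, $\tau\in[0,1]$, be a shortest geodesic from $e$ to $e'$. By \eqref{eq:G},
$$\frac{\diff}{\diff\tau}\Big(\lambda^{-\tau}h(t,e_\tau,\lambda^\tau p)\Big)=\lambda^{-\tau}\big(G\log\lambda+\partial_eh[\dot e_\tau]\big)\ge\lambda^{-\tau}\varepsilon\big(\kappa G-|\partial_eh|\big)\ge\varepsilon|p|.\qedhere$$
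\end{proof}

Taking $e'=e$ shows that $h$ is uniformly superlinear. Moreover \eqref{eq:G} gives $h\le(1-1/\kappa)\,p\cdot\partial_ph$, so $h\ge|p|^\mu$ at infinity for some $\mu>1$. This provides the exponent $r$ in Theorem~\ref{thm:filtered}.

By \eqref{eq:G} and dominated convergence, $(e,p)\mapsto\int h(t,e,p)\,\diff t$ is $C^1$ on $C^0\times L^\nu$. So $\Hc$ is $C^1$ as a function of $b\in\hat\bK$ and $p\in\bK$, and $\A$ is $C^1$ on $E$. On $E_V$ it is smooth, because $V\subset C^0$.

Let $\G:=\int_0^1G(t,e_b,p)\,\diff t\ge1$ and $\nu':=\nu/(\nu-1)$. Since $\nu(\nu'-1)=\nu'$, \eqref{eq:G} implies $|\partial_ph|^{\nu'}\le CG$. We obtain
\begin{gather}
\diff\A[(0,0,p)]=\A-\G,\qquad\|p\|_{L^1}+\|\partial_p\Hc\|\le C\G,\label{eq:est1}\\
|\diff\Hc[(0,\zeta,0)]|\le C_R\,\G\,|\zeta|_*\qquad\text{if }\|w\|\le R.\label{eq:est2}
\end{gather}
In particular, $\A\ge1$ at critical points. Also $\A\ge1$ on the zero section $\{p=0\}$, where $G=-h$.

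In local coordinates on $T^*M$, a critical point is a weak solution of Hamilton's equations with right-hand side in $L^1$. It is therefore a smooth periodic orbit. Conversely, periodic orbits are critical. It follows that every critical point lies in some $E_V$.

\section{Admissible pseudo-gradient vector fields}

A tangent vector $\xi$ at $(u,w,p)$ is \emph{vertical} if $\xi^u=0$ and $\xi^w=0$. It is \emph{of type $V$, with coefficients} $\alpha,\beta,\gamma\ge0$, if
$$\xi^w+\alpha p\in\bV,\qquad\xi^p+\beta w-\gamma p\in\bV .$$
Suppose that $\|w\|\le R$ and $V\supset V_R$. Then such a vector is the sum of $(0,-\alpha\Pi_bp,\gamma p-\beta w)$ and an element of $\mathcal T_V$. So it extends to a smooth local vector field of type $V$.

\begin{dfn}\label{dfn:adm}
A smooth complete vector field $X$ on $E$ is \emph{admissible} if the following hold.
\begin{enumerate}
\item[(X1)] $\diff\A[X]<0$ away from the critical points. Each critical point $x$ is a zero of $X$, and $\diff\A[X]\le-c_x\,\mathrm{dist}(\cdot,x)^2$ near $x$, with $c_x>0$. Every sequence on which $\A$ is bounded and $\diff\A[X]\to0$ has a convergent subsequence.
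\item[(X2)] There are smooth functions $\alpha,\beta,\gamma\ge0$ on $E$, with $\alpha,\beta>0$ and $\gamma=0$ near the critical points, such that for every $a$ there is a Galerkin space $V$ for which $X$ is of type $V$, with these coefficients, on $\{\A<a\}$.
\item[(X3)] For every $a$ there is $R$ such that $X$ is vertical on $\{\A<a,\ \|w\|>R\}$.
\end{enumerate}
\end{dfn}

\begin{thm}\label{thm:exist}
Each sublevel of $\A$ contains finitely many critical points. There is an admissible vector field with $\|X\|\le1+\|w\|+\|p\|$.
\end{thm}

We construct $X$ locally, first away from the critical points and then near them.

\begin{lem}\label{lem:away}
The set of critical points in $\{\A\le a\}$ is compact. For every open neighborhood $\Oc$ of it there are $V$, $R$ and $\delta>0$ with the following property. Near each $z\in\{\A\le a\}\setminus\Oc$ there is a smooth vector field $X$ of type $V$ with
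$$\|X\|\le1+\|w\|+\|p\|,\qquad\diff\A[X]<-\delta,$$
which is vertical if $\|w(z)\|\ge R$.
\end{lem}

\begin{proof}
If $\G(z)\ge a+1$, take $X=(0,0,p)$. By \eqref{eq:est1}, $\diff\A[X]\le-1$ at $z$.

Assume now that $\G(z)<a+1$. At $z$, the field $X=(0,0,-w)$ satisfies $\diff\A[X]\le-\|w\|^2+C\|w\|$. This is at most $-1$ if $\|w\|\ge R$, for a suitable $R$.

If $\|w\|<R$, consider $X=(0,-\Pi_bp,0)$. Since $V_R\subset\mathcal D$, we have
$$|(\Gamma_b^+\Gamma_bp,p)|\le\|J\Gamma_b^+\Gamma_bp\|_\infty\|p\|_{L^1}\le C\|p\|.$$
With \eqref{eq:est2} this gives $\diff\A[X]\le-\|p\|^2+C\|p\|$. So a fixed positive multiple of $X$ works if $\|p\|\ge\rho$, for a suitable $\rho$.

There remains the closed set $\Omega=\{\A\le a,\ \|w\|\le R,\ \|p\|\le\rho\}$, which contains all the critical points in question. Let $V_k$ be spanned by $V_R$ and the first $k$ cosines, and let $P_k$ be the orthogonal projection onto $\bV_k$. It suffices to prove the following: if $z_k\in\Omega$ satisfy
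\begin{equation}\label{eq:PS}
\diff\A(z_k)[\xi]\ge-\|\xi\|/k\qquad\text{for all $\xi$ of type $V_k$},
\end{equation}
then a subsequence converges to a critical point. Indeed, this gives the compactness. It also gives a $k$ for which \eqref{eq:PS} fails at every point of $\Omega\setminus\Oc$, and we can then normalize $\xi$ and extend it locally.

Passing to a subsequence and working in a local orthonormal frame, we may assume $u_k\to u$, $w_k\rightharpoonup w$ and $p_k\rightharpoonup p$. Then $b_k\to b$ in $\hat B$, and $\G(z_k)$ is bounded. The sequence $\pi_k:=p_k-P_kp$ tends weakly to zero, so $|\pi_k|_*\to0$. The vector $(0,-\Pi_{b_k}\pi_k,0)$ is of type $V_k$, and by \eqref{eq:est2}
$$\diff\A(z_k)[(0,-\Pi_{b_k}\pi_k,0)]=-(\pi_k,p_k)+o(1)=-\|\pi_k\|^2+o(1).$$
By \eqref{eq:PS}, $p_k\to p$ strongly. Consequently $\partial_p\Hc(z_k)$ converges strongly. With $\omega_k:=w_k-P_kw\rightharpoonup0$ we get
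$$\diff\A(z_k)[(0,0,-\omega_k)]=-\|\omega_k\|^2+o(1),$$
so $w_k\to w$ strongly as well. Finally, apply \eqref{eq:PS} to $\pm Y(z_k)$, where $Y$ is a local section of $\mathcal T_{V_j}$. This shows that $\diff\A$ vanishes at the limit on every $\mathcal T_{V_j}$. By density, the limit is critical.
\end{proof}

\begin{lem}\label{lem:near}
Near a critical point $x$ there is a smooth vector field $X$, of type $V$ for some $V$, with constant coefficients $\alpha>0$, $\beta=1$, $\gamma=0$, such that $X(x)=0$ and $\diff\A[X]\le-c_x\,\mathrm{dist}(\cdot,x)^2$ with $c_x>0$.
\end{lem}

\begin{proof}
Write $x=(b_0,p_0)=(u_0,w_0,p_0)$. Choose $R>\|w_0\|$ and $V\supset V_R$ with $x\in E_V$. Use normal coordinates at $u_0$ and the radially parallel frame, so that covariant and ordinary derivatives agree at $x$.

Near $b_0$, the manifold $\hat B$ is a graph $\{b_0+\eta+g(\eta)\}$ over $T_{b_0}\hat B$. Here $g$ is smooth with values in the range of $\Gamma_{b_0}^+$, and $g(0)=0$, $\diff g(0)=0$. Setting $p=p_0+\pi$ gives coordinates $y=(\eta,\pi)\in T_xE$. Put $|\eta|_*=|\eta^u|+|\eta^w|_*$ and $|y|_*=|\eta|_*+|\pi|_*$. Up to an affine function, the action is
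$$(\eta^w,\pi)+(g(\eta),p_0+\pi)-\int_0^1h(t,e(\eta),p_0+\pi)\,\diff t,$$
where the frame $e(\eta)\in C^0$ is smooth in $\eta$ for the norm $|\cdot|_*$.

Extend $h$ to a tubular neighborhood of $O(M)\subset\R^N$, and let $e_0=e(0)$. Use Taylor's formula where $|\pi|\le1$ and \eqref{eq:G} where $|\pi|>1$. Pointwise in $t$, we get
\begin{gather*}
|\partial_ph(e,p_0+\pi)-\partial_ph(e_0,p_0)|\le C\big(|e-e_0|+|\pi|+|\pi|^{\nu-1}\big),\\
\big|\diff h(e,p_0+\pi)-\diff h(e_0,p_0)-\diff^2h(e_0,p_0)[(e-e_0,\pi)]\big|\le C\big(|e-e_0|^2+|\pi|^2+|\pi|^\nu\big).
\end{gather*}
Recall that $K\subset L^\nu$, $\nu\ge2$ and $\diff\A(0)=0$. For small $y$ and all $\tilde y=(\tilde\eta,\tilde\pi)$, it follows that
\begin{equation}\label{eq:loc1}
\big|\diff\A(y)[\tilde y]-(\tilde\eta^w,\pi)-(\eta^w,\tilde\pi)\big|\le C\|y\|\,|\tilde\eta|_*+C\big(|\eta|_*+\|\pi\|\big)\|\tilde\pi\|.
\end{equation}
In particular $\|\diff\A(y)\|=O(\|y\|)$. It also follows that, for each fixed $\zeta$ whose $p$-component lies in $L^\infty$,
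\begin{equation}\label{eq:loc2}
\diff\A(y)[\zeta]=\mathcal B(y,\zeta)+O(\|y\|^2).
\end{equation}
Here $\mathcal B$ is the bounded symmetric form on $T_xE$ obtained by differentiating twice under the integral sign.

The form $\mathcal B$ is the usual second variation. Indeed, on the dense Banach manifold where $p\in K\cap L^\infty$ the action is smooth, so its Hessian does not depend on the chart. An element of $\ker\mathcal B$ is thus a weak, hence smooth, periodic solution of the linearized system. By non-degeneracy, $\ker\mathcal B=0$.

Let $Sy:=(0,-\alpha\Pi_{b_0}\pi,-\eta^w)$. Since $(\Pi_{b_0}\pi,\pi)\ge\|\pi\|^2-C|\pi|_*\|\pi\|$, \eqref{eq:loc1} gives
$$\diff\A(y)[Sy]\le-\alpha\|\pi\|^2-\|\eta^w\|^2+C_0\|\pi\|\,\|\eta^w\|+C_\alpha\|y\|\,|y|_*,$$
with $C_0$ independent of $\alpha$. Choose $\alpha=(1+C_0^2)/2$. As $|\eta^u|^2\le\|y\|\,|y|_*$, we obtain
$$\diff\A(y)[Sy]\le-\tfrac12\|y\|^2+C_1\|y\|\,|y|_* .$$

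Take a sequence $\zeta_i$, dense in $T_xE$, each of whose terms lies in some $\mathcal T_{V'}$. We claim that for some $j$ and all $y$,
$$C_1\|y\|\,|y|_*\le\tfrac14\|y\|^2+j\sum_{i\le j}\mathcal B(y,\zeta_i)^2 .$$
Otherwise there are unit vectors $y_j$ violating these inequalities. A weak limit point $y$ of them lies in $\ker\mathcal B$. But $|y|_*\ge1/(4C_1)$ by compactness of the norm $|\cdot|_*$, a contradiction.

Enlarge $V$ so that $\zeta_1,\dots,\zeta_j\in\mathcal T_V$, and extend these vectors to local sections $Y_i$ of $\mathcal T_V$. Define
$$X:=\big(0,-\alpha\Pi_b(p-p_0),-(w-w_0)\big)-j\sum_{i\le j}\mathcal B(y,\zeta_i)\,Y_i .$$
This field is of type $V$, and in the chart it equals $Sy-j\sum\mathcal B(y,\zeta_i)\zeta_i+O(\|y\|^2)$. By \eqref{eq:loc2}, $\diff\A[X]\le-\frac14\|y\|^2+O(\|y\|^3)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
Critical points are isolated by Lemma~\ref{lem:near}, so the finiteness follows from Lemma~\ref{lem:away}.

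Choose disjoint neighborhoods $\mathcal U_x$ of the critical points on which the fields of Lemma~\ref{lem:near} are defined and have norm at most $1$. Choose smaller neighborhoods $\Oc_x$ with closure in $\mathcal U_x$, and let $\Oc=\bigcup\Oc_x$. For $z\notin\bigcup\mathcal U_x$, apply Lemma~\ref{lem:away} with $a$ equal to the least positive integer $\ge\A(z)$. This gives a field on a neighborhood $\mathcal U_z$ disjoint from $\Oc$. We take all these neighborhoods so small that $\A$ and $\|w\|$ vary by less than $1$ on each.

Glue the fields, and their coefficients, by a smooth partition of unity. A given sublevel involves only finitely many critical points and finitely many triples $(V,R,\delta)$. So (X2) and (X3) hold, and on each sublevel $\diff\A[X]$ is bounded above by a negative constant outside $\Oc$. On $\Oc_x$ the field is that of Lemma~\ref{lem:near}. This proves (X1). Completeness follows from the linear bound on $\|X\|$.
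\end{proof}

\section{Pre-compactness and the relative Morse index}

Let $X$ be admissible. A triple $(a,R,V)$ with $a>0$ is \emph{adapted} if:
\begin{itemize}
\item $V\supset V_R$, and $X$ is of type $V$ on $\{\A<a\}$;
\item for some $R_0<R$, the field $X$ is vertical on $\{\A<a,\ \|w\|>R_0\}$, and the critical points in $\{\A<a\}$ have $\|w\|<R_0$.
\end{itemize}
Given $a$, this holds for all large $R$ and then for all large $V$. An adapted triple defines the finite dimensional manifold
$$\N=\N(a,R,V):=E_V\cap\{\A<a,\ \|w\|<R\}.$$
By superlinearity,
\begin{equation}\label{eq:proper}
E_V\cap\{\|w\|\le R,\ \A\ge c\}\quad\text{is compact for every }c\in\R .
\end{equation}
Let $\omega,\pi$ be the components of $w,p$ in $\bV^\perp$. Along an orbit in $\{\A<a\}$, and in a parallel frame along $u(\tau)$, they solve the linear system
\begin{equation}\label{eq:high}
\omega'=-\alpha\pi,\qquad\pi'=-\beta\omega+\gamma\pi .
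\end{equation}

\begin{lem}\label{lem:cone}
Consider an orbit which converges to a critical point as $\tau\to+\infty$, and a non-zero Hilbert space valued solution of \eqref{eq:high} along it which tends to zero. Then the inner product $(\omega,\pi)$ is positive at all times. The same statement for $\tau\to-\infty$ holds with a negative inner product.
\end{lem}

\begin{proof}
Let $\chi(\tau)=\exp(-\int_0^\tau\gamma)$. Then
$$\big(\chi\cdot(\omega,\pi)\big)'=-\chi\cdot(\alpha\|\pi\|^2+\beta\|\omega\|^2)\le0.$$
Near the critical point the inequality is strict and $\chi$ is constant. Since $\chi\cdot(\omega,\pi)$ tends to zero at that end, the claim follows.
\end{proof}

\begin{prop}\label{prop:compact}
Let $(a,R,V)$ be adapted, and let $x,y$ be critical points in $\{\A<a\}$.
\begin{enumerate}
\item $\N$ contains $x$ and $y$ and is positively invariant. Each orbit in $\N$ either converges to a critical point or has $\A\to-\infty$.
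\item If $(u,w,p)\in W^s(y)\cap\{\A<a\}$ and $w\in\bV$, then $p\in\bV$.
\item $W^u(x)\cap W^s(y)$ lies in a compact subset of $\N$.
\end{enumerate}
\end{prop}

\begin{proof}
At a critical point we have $X=0$ and $\alpha,\beta>0$, so $w,p\in\bV$. By \eqref{eq:high}, the condition $\omega=\pi=0$ is preserved. The function $\|w\|$ is constant where $X$ is vertical. So a forward orbit in $\{\A<a\}$ satisfies $\|w(\tau)\|\le\max\{R_0,\|w(0)\|\}$. With \eqref{eq:proper} this proves (1).

Statement (2) follows from Lemma~\ref{lem:cone}. By the same lemma, $\omega=\pi=0$ along any orbit from $x$ to $y$. Such an orbit also satisfies $\|w\|\le R_0$ and $\A(y)\le\A\le\A(x)$, which proves (3).
\end{proof}

We write $W^u_V$ and $W^s_V$ for the intersections of $W^u$ and $W^s$ with $\N$.

\begin{prop}\label{prop:index}
Every critical point $x$ is a hyperbolic zero of $X$. The \emph{relative Morse index}
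$$\m(x):=\dim W^u_V(x)-d_V$$
does not depend on the adapted triple with $a>\A(x)$, nor on $X$.
\end{prop}

\begin{proof}
By (X1), the Hessian of the smooth function $\A|_\N$ strictly decreases along the non-zero orbits of the linear flow of $\diff X(x)|_{T_x\N}$. Hence this operator is hyperbolic. The Hessian is negative definite on its unstable space and positive definite on its stable space.

On $T_xE/T_x\N\cong\R^2\otimes\bV^\perp$, the operator $\diff X(x)$ induces $\left(\begin{smallmatrix}0&-\alpha\\-\beta&0\end{smallmatrix}\right)\otimes\mathrm{id}$, with eigenvalues $\pm\sqrt{\alpha\beta}$. So $\diff X(x)$ is hyperbolic. For the same reason, enlarging $V$ to $V'$ raises the unstable dimension by $d_{V'}-d_V$. Finally, $\m(x)+d_V$ is the Morse index of $\A|_\N$ at $x$, which does not involve $X$.
\end{proof}

By (X1), an orbit crossing a small spherical shell around a critical point loses a definite amount of action. So the stable manifold theorem shows, as usual, that $W^u$ and $W^s$ are embedded submanifolds of $E$, and that $W^u_V$ and $W^s_V$ are embedded submanifolds of $\N$.

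\section{Transversality}

We first describe the stable and unstable manifolds in the directions normal to $\N$.

\begin{lem}\label{lem:normal}
Let $z\in W^s_V(y)$. There is a line $\ell^s\subset\R^2$ of positive slope such that the projection $T_zE\to T_zE/T_z\N\cong\R^2\otimes\bV^\perp$ maps $T_zW^s(y)$ onto $\ell^s\otimes\bV^\perp$, with kernel $T_zW^s_V(y)$. The same holds for $W^u$, with a line $\ell^u$ of negative slope. Both statements remain true if $E$ is replaced by $\N(a,R,V')$, $V'\supset V$, and $\bV^\perp$ by $\bV'\ominus\bV$.
\end{lem}

\begin{proof}
The functions $\omega,\pi$ vanish along the orbit of $z$. So the normal components of solutions of the linearized flow solve \eqref{eq:high}, with the coefficients evaluated along this orbit. Vectors tangent to $W^s(y)$ are exactly those whose linearized orbit tends to zero. This identifies the kernel.

By Lemma~\ref{lem:cone}, non-zero decaying solutions of the scalar system \eqref{eq:high} satisfy $\omega\pi>0$. Their initial values thus lie in one line $\ell^s$ of positive slope, and the image of $T_zW^s(y)$ lies in $\ell^s\otimes\bV^\perp$.

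At $z=y$, the $\omega$-component maps $T_zW^s(y)$ onto $\bV^\perp$, by the proof of Proposition~\ref{prop:index}. Surjectivity is an open condition, so it persists for nearby $z$ in the local stable manifold. For these $z$ the image is all of $\ell^s\otimes\bV^\perp$, and the flow extends this to every $z$. The other cases are identical.
\end{proof}

Since $\ell^u\oplus\ell^s=\R^2$, the manifolds $W^u(x)$ and $W^s(y)$ are transverse in $E$ if and only if $W_V^u(x)$ and $W_V^s(y)$ are transverse in $\N$. In that case their intersection has dimension $\m(x)-\m(y)$. We call $X$ \emph{Morse--Smale} if this holds for all $x$ and $y$.

\begin{thm}\label{thm:MS}
There is an admissible Morse--Smale vector field.
\end{thm}

\begin{proof}
Start from the field of Theorem~\ref{thm:exist}, and let $c_1<c_2<\cdots$ be the critical values. Suppose that transversality holds whenever $\A(x)\le c_{j-1}$, as it trivially does for $j=2$. Take an adapted triple with $a>c_j$, and fix $c\in(c_{j-1},c_j)$. The manifolds $W^u_V(x)$ with $\A(x)=c_j$ meet the level $\{\A=c\}$ of $\N$ in finitely many disjoint spheres.

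We apply the usual finite dimensional argument, see \cite{Sm} and \cite[\S4]{Mil}. By Sard's theorem, an arbitrarily small isotopy of this level, supported near the spheres, makes them transverse to the finitely many lower stable manifolds. The isotopy is realized by adding to $X|_\N$ an arbitrarily small smooth vector field $Y_j$. Its support lies in a fixed compact subset of $\N\cap\{c_{j-1}<\A<c_j\}$.

Using bump functions, extend $Y_j$ to a section of $\mathcal T_V$ supported in $\{c_{j-1}<\A<c_j,\ \|w\|<R_1\}$ for some $R_1<R$. We can arrange that $\|Y_j\|\le1$ and $|\diff\A[Y_j]|\le\frac12|\diff\A[X]|$. Then $X+Y_j$ is admissible and the triple is still adapted. Transversality now holds whenever $\A(x)\le c_j$.

The supports of the $Y_j$ are disjoint, and each sublevel meets finitely many of them. So $X+\sum_jY_j$ satisfies (X1)--(X3) and is Morse--Smale. It has linear growth, hence it is complete.
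\end{proof}

\section{The Morse complex}

From now on $X$ is any admissible Morse--Smale vector field.

\subsection{Orientations}
We use only Galerkin spaces of even dimension, and we fix an orientation of each. Then $\bV=V\otimes TM$ is oriented, even if $M$ is not orientable, because $\det(\mathrm{id}_V\otimes g)=(\det g)^{\dim V}>0$ for all $g\in GL(n)$. For $V\subset V'$, the bundle $\bU:=\bV'\ominus\bV$ has even rank and inherits an orientation.

Let $\N'=\N(a,R,V')$. By Lemma~\ref{lem:normal}, the map $(\xi,\pi)\mapsto\xi+(0,0,\pi)$ induces an isomorphism
\begin{equation}\label{eq:coor}
\big(T\N/TW^s_V(y)\big)\oplus\bU\;\longrightarrow\;T\N'/TW^s_{V'}(y)
\end{equation}
along $W^s_V(y)$. These isomorphisms are transitive in $V$. An \emph{orientation} of $y$ is a family of co-orientations of the manifolds $W^s_V(y)$ which is compatible with \eqref{eq:coor}. There are two of them, and we choose one for each $y$.

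This choice orients $W^u_V(y)$, and hence every intersection $W^u(x)\cap W^s(y)$. The result does not depend on $V$. Indeed, passing to $V'$ extends $TW^u_V$ by $\ell^u\otimes\bU$, and it extends the normal space of $W^s_V$ by $(\R^2/\ell^s)\otimes\bU$. The natural map between these two spaces is a non-zero multiple of $\mathrm{id}_\bU$. It preserves the orientation because the rank is even.

\subsection{The boundary homomorphism}
Let $CM_k$ be the free Abelian group generated by the critical points of index $k$. Suppose that $\m(x)=\m(y)+1$. Each flow line from $x$ to $y$ corresponds to a transverse intersection of $W^s_V(y)$ with the boundary of a small disc around $x$ in $W^u_V(x)$. Let $n(x,y)$ be the sum of the signs of these intersections, and set
$$\partial x:=\sum_{\m(y)=\m(x)-1}n(x,y)\,y .$$
Only finitely many $y$ contribute, by Theorem~\ref{thm:exist}. For $c\le0$ put $\N^c:=\N\cap\{\A<c\}$.

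\begin{prop}\label{prop:complex}
The numbers $n(x,y)$ are finite, and $\partial^2=0$. For every adapted triple and every $c\le0$ there is an isomorphism
$$H_{k+d_V}(\N,\N^c)\cong HM^{<a}_k .$$
It commutes with the maps induced by decreasing $c$ and by increasing $a$ and $R$.
\end{prop}

\begin{proof}
We use a cellular filtration, compare \cite{AM06}. Let $\Sigma_k$ be the union of the $W^s_V(y)$ with $\m(y)\ge k$. Put $\Sigma=\bigcup_k\Sigma_k$ and $F_k=\N\setminus\Sigma_{k+1}$.

By \eqref{eq:proper}, the finite dimensional compactness theorem for broken flow lines applies. So a limit in $\N$ of points of $W^s_V(y)$ lies in some $W^s_V(y')$, where either $y'=y$ or a broken flow line runs from $y'$ to $y$. In the second case $\m(y')>\m(y)$ by transversality.

Hence $F_k$ is open, and $F_k\setminus F_{k-1}$ is the disjoint union of the manifolds $W^s_V(y)$ with $\m(y)=k$. These are closed in $F_k$ and co-oriented, of codimension $k+d_V$. They are weakly contractible, since the flow carries their compact subsets into the local stable disc. By the Thom isomorphism, $H_*(F_k,F_{k-1})$ is concentrated in degree $k+d_V$. There it is freely generated by small unstable discs around the critical points of index $k$.

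Let $\m(x)=k$. The boundary of the disc at $x$ is a compact subset of $F_{k-1}$. It therefore meets each $W^s_V(y)$ with $\m(y)=k-1$ in a finite set. Its class in $H_*(F_{k-1},F_{k-2})$ is $\sum n(x,y)\,y$. So $\partial$ is the cellular boundary operator of the finite filtration $(F_k)$. Thus $\partial^2=0$, and $HM_k^{<a}\cong H_{k+d_V}(\N,\N\setminus\Sigma)$.

The set $\N^c$ is open and positively invariant, and it misses $\Sigma$ because critical values are positive. By Proposition~\ref{prop:compact}, the flow carries every compact subset of $\N\setminus\Sigma$ into it. So $\N^c\subset\N\setminus\Sigma$ is a weak homotopy equivalence. Naturality holds because the inclusions in question preserve the filtrations.
\end{proof}

This proves parts (1) and (2) of Theorem~\ref{thm:main}. The Morse homology is $HM_*=\varinjlim_aHM_*^{<a}$. Since a triple can be adapted to two vector fields at once, each group $HM_k^{<a}$ is independent of $X$.

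\section{Computation of the Morse homology}

\subsection{The comparison map}
For $b\in B$ let
$$\Sa(b):=\sup_{p\in\bK_u}\A(b,p)\in[1,+\infty].$$
A \emph{test set} is a compact subset $Q$ of some $B_V$. On a test set the functions $Jw$ are uniformly bounded, so $\Sa$ is bounded by superlinearity.

Let $a>\sup_Q\Sa$, and take an adapted triple with $Q\subset B_V\cap\{\|w\|<R\}$. Then $E_V|_Q\subset\N$. For large $\rho$, the part of $E_V|_Q$ where $\|p\|>\rho$ lies in $\N^0$. The Thom isomorphism and this inclusion define
$$\Psi_Q:\ H_k(Q)\cong H_{k+d_V}\big(E_V|_Q,\ E_V|_Q\cap\{\|p\|>\rho\}\big)\longrightarrow H_{k+d_V}(\N,\N^0)\cong HM_k^{<a}.$$

\begin{lem}\label{lem:stable}
The map $\Psi_Q$ does not depend on $R$ and $V$. It is compatible with enlarging $Q$ and $a$.
\end{lem}

\begin{proof}
By Proposition~\ref{prop:complex}, only the passage from $V$ to $V'\supset V$ needs an argument. We use primes for the objects attached to $(a,R,V')$. Consider
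$$\mathcal V:=\{(u,w,p+\pi)\mid(u,w,p)\in\N,\ \pi\in\bU_u\},\qquad\Oc:=\mathcal V\cap\N' .$$
The space $\mathcal V$ is an oriented vector bundle of even rank over $\N$, and $\Oc$ is an open neighborhood of its zero section. By Proposition~\ref{prop:compact}(2), $\Oc\cap\Sigma_k'=\Sigma_k$ for all $k$.

Excision and the Thom isomorphism give
$$H_{j+d_V}(\N\setminus\Sigma_k,\N\setminus\Sigma_l)\cong H_{j+d_{V'}}(\Oc\setminus\Sigma_k,\Oc\setminus\Sigma_l),\qquad l\le k,$$
compatibly with the connecting homomorphisms. The inclusion $\Oc\subset\N'$ preserves the filtrations. By \eqref{eq:coor}, it takes oriented normal discs of stable manifolds to oriented normal discs. Hence the composition
$$H_{k+d_V}(\N,\N\setminus\Sigma)\to H_{k+d_{V'}}(\Oc,\Oc\setminus\Sigma)\to H_{k+d_{V'}}(\N',\N'\setminus\Sigma')$$
corresponds to the identity of $HM_k^{<a}$.

Finally, $E_{V'}|_Q$ is the restriction of $\mathcal V$ to $E_V|_Q$, and it lies in $\Oc$. The claim follows from the naturality and multiplicativity of Thom classes.
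\end{proof}

\begin{lem}\label{lem:def}
Let $R>0$. For every sufficiently large Galerkin space $V_0$ there is a homotopy $\phi_\tau:B(R)\to B(R+1)$, $\tau\in[0,1]$, of the form
\begin{equation}\label{eq:form}
\phi_\tau(u,w)=\big(u,\ \tau w+k_\tau(u,w)\big),\qquad k_\tau\in\bV_0\text{ bounded},\quad k_1=0,
\end{equation}
which fixes $B_{V_0}\cap B(R)$ pointwise.
\end{lem}

\begin{proof}
Let $P$ be the orthogonal projection onto $\bV_0$, and put $w_\tau=\tau w+(1-\tau)Pw$. If $V_0$ contains enough cosines, then $|w_\tau-w|_*$ is as small as we wish, uniformly on $B(R)$. If also $V_0\supset V_R$, set $\phi_\tau(u,w)=(u,w_\tau+\vartheta(u,w_\tau))$, with $\vartheta$ from Lemma~\ref{lem:constraint}.
\end{proof}

A homotopy of the form \eqref{eq:form} preserves $B_V$ for all $V\supset V_0$, and $\phi_0$ takes values in a test set. Every compact subset of $B$ lies in some $B(R)$. So Lemma~\ref{lem:def} shows that $\varinjlim_QH_*(Q)\to H_*(B)$ is an isomorphism. By Lemma~\ref{lem:stable}, the maps $\Psi_Q$ therefore define
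$$\Psi:\ H_*(\Lambda M)\cong H_*(B)\longrightarrow HM_* .$$

\subsection{Proof of Theorem~\ref{thm:main}(3)}
\emph{$\Psi$ is injective.} The set $\N^0$ misses the zero section of $E_V\to B_V$. Hence there is a homomorphism
$$H_{k+d_V}(\N,\N^0)\to H_{k+d_V}(E_V,E_V\setminus\{p=0\})\cong H_k(B_V)\to H_k(B).$$
Its composition with $\Psi_Q$ is induced by the inclusion $Q\subset B$. A class killed by $\Psi$ is killed by some $\Psi_Q$ at a finite level $a$. It therefore vanishes in $H_k(B)$.

\emph{$\Psi$ is surjective.} Fix $a>0$ and a radius $R$ that occurs in an adapted triple for $a$. Take $V_0$ and $\phi_\tau$ from Lemma~\ref{lem:def}, and let $Q=B_{V_0}\cap B(R+1)$. Let $\varepsilon$ exceed both $\sup\|Jk_\tau\|_\infty$ and the diameters of the components of $O(M)$. Put $\lambda_0=\exp(\kappa\varepsilon)$.

Let $b\in B(R)$ and $\A(b,p)<a$. The frames of $b$ and $\phi_\tau(b)$ start at the same point, so they stay at distance at most $\varepsilon$. Lemma~\ref{lem:scale} gives, for $1\le\lambda\le\lambda_0$ and $0\le\tau\le1$,
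\begin{align*}
\A(b,\lambda p)&\le\lambda\A(b,p)<\lambda_0a,\\
\A(\phi_\tau(b),\lambda_0p)&\le\lambda_0\big(\tau(w,p)-\Hc(b,p)\big)\\
&=\lambda_0\big(\tau\A(b,p)-(1-\tau)\Hc(b,p)\big)\le\lambda_0\max\{a,-\min H\}.
\end{align*}
Choose $a'$ larger than these bounds and than $\sup_Q\Sa$. The point is that $a'$ is fixed before we choose $V$. Now choose $R'>R+1$ and $V\supset V_0$ such that $(a,R,V)$ and $(a',R',V)$ are both adapted. Call the corresponding manifolds $\N$ and $\N'$.

By \eqref{eq:proper} there is $\rho$ such that $\A<0$ on $E_V\cap\{\|w\|\le R',\ \|p\|>\rho\}$. Choose $c\le0$ such that $\|p\|>\rho$ on $\N^c$. Deform $(b,p)\in\N$ first to $(b,\lambda_0p)$ and then to $(\phi_0(b),\lambda_0p)$. This deformation stays in $\N'$ and never decreases $\|p\|$. So the inclusion $(\N,\N^c)\to(\N',\N'^{\,0})$ is homotopic to a map into $(E_V|_Q,\ E_V|_Q\cap\{\|p\|>\rho\})$. Hence the image of $HM_*^{<a}\to HM_*^{<a'}$ lies in the image of $\Psi_Q$. As $a$ is arbitrary, $\Psi$ is onto.

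For a local system $\mathcal L$ on $\Lambda M$, put $CM_k=\bigoplus_{\m(x)=k}\mathcal L_x$, and let each flow line act by its sign times parallel transport. All spaces above map to $B$, and the Thom isomorphism holds with local coefficients. So the same proofs apply to the pull-backs of $\mathcal L$. \qed

\subsection{The action filtration}
Assume now that $H$ is strictly convex on the fibers. For a continuous path of frames $e$ and for $v\in H^{s-1}\otimes\R^n$, put
$$\Sa_V(e,v):=\sup_{p\in V\otimes\R^n}\int_0^1\big(v\cdot p-h(t,e,p)\big)\,\diff t,\qquad\Sa_V(b):=\Sa_V(e_b,Jw).$$
Here $V$ is a Galerkin space or $V=K$. The function $\Sa_V(e,\cdot)$ is convex, and $\Sa=\Sa_K$ is the supremum of the $\Sa_V$ over all Galerkin spaces. Each $\Sa_V$ is lower semicontinuous on $B(R)$ for the topology of $\hat B$. By Lemma~\ref{lem:scale},
\begin{equation}\label{eq:stab}
\Sa_V(e',v+v')\le\exp(\kappa\varepsilon)\,\Sa_V(e,v)\qquad\text{if }\ \sup_t\mathrm{dist}(e,e')\le\varepsilon,\ \ \|v'\|_\infty\le\varepsilon .
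\end{equation}

If $\Sa_K(e,v)<\infty$, then $v\in L^{\nu'}$ by \eqref{eq:G}. For $v\in L^{\nu'}$ we have
$$\Sa_K(e,v)=\int_0^1L(t,ev)\,\diff t .$$
The inequality $\le$ is Fenchel's. For the other one, note that by density the supremum may be taken over $p\in L^\nu$. Test with the pointwise maximizer on $\{|v|\le j\}$, extended by zero, and let $j\to\infty$. Thus $\Sa$ is the Lagrangian action.

\begin{lem}\label{lem:convex}
Let $0<a_1<a_2$ and $R>0$. There are a Galerkin space $V_0$ and a homotopy $\phi_\tau:B(R)\cap\{\Sa_{V_0}\le a_1\}\to B$ of the form \eqref{eq:form}, with $k_\tau$ continuous for the topology of $\hat B$, such that:
\begin{enumerate}
\item $\Sa\circ\phi_0\le a_2$;
\item $\Sa_V\circ\phi_\tau\le a_2$ on $\{\Sa_V\le a_1\}$, for every $V\supset V_0$, including $V=K$.
\end{enumerate}
\end{lem}

\begin{proof}
Give $B(R)$ the topology of $\hat B$, and fix $a_*\in(a_1,a_2)$ and $\delta>0$. The set $\mathcal Z=B(R)\cap\{\Sa\le a_1\}$ is compact.

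Let $b=(u,w)\in\mathcal Z$. Truncate $Jw$, and approximate the truncation boundedly almost everywhere by cosine polynomials. This gives $\bar w\in\mathcal D\otimes T_uM$ with
\begin{equation}\label{eq:bar}
|\bar w-w|_*<\delta,\qquad\Sa_K(e_b,J\bar w)<a_* .
\end{equation}
Extend $\bar w$ as a constant section in a local frame. Then \eqref{eq:bar} persists near $b$. Both conditions are convex in $\bar w$. So a finite partition of unity gives a continuous bounded map $b\mapsto\bar w(b)\in\bV_0$ which satisfies \eqref{eq:bar} on a neighborhood of $\mathcal Z$.

The compact sets $B(R)\cap\{\Sa_V\le a_1\}$ decrease to $\mathcal Z$ as $V$ grows. After enlarging $V_0$, this neighborhood therefore contains $B(R)\cap\{\Sa_{V_0}\le a_1\}$, and $V_0\supset V_R$. Put
$$w_\tau=\tau w+(1-\tau)\bar w(b),\qquad\phi_\tau(b)=(u,w_\tau+\vartheta(u,w_\tau)).$$
By convexity, $\Sa_V(e_b,Jw_\tau)\le\tau\Sa_V(b)+(1-\tau)a_*$ for $\tau>0$, and $\Sa_K(e_b,Jw_0)<a_*$. As $\delta\to0$, both $\|J\vartheta(u,w_\tau)\|_\infty$ and the $C^0$-distance between the frames of $b$ and $\phi_\tau(b)$ tend to zero uniformly. For small $\delta$, \eqref{eq:stab} gives (1) and (2).
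\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:filtered}]
With our normalization both sides vanish for $a\le1$, so let $a>1$. Let $\Lambda^a$ be the open sublevel $\{\Sa<a\}$ in $W^{1,r}(\T,M)$. Let $\mathbb H^a_*:=\varinjlim H_*(Q)$, where $Q$ ranges over the test sets in $\Lambda^a$.

\emph{Step 1: $\mathbb H_*^a\cong H_*(\Lambda^a)$.} The $W^{1,r}$-topology on loops is the $L^r$-topology on $Jw$. So the homotopies of Lemma~\ref{lem:convex} are continuous for it. A compact subset of $\Lambda^a$ lies in $B(R)\cap\{\Sa\le a_1\}$ for some $R$ and some $a_1<a$. Choose $a_2\in(a_1,a)$. Then $\phi_\tau$ deforms this subset, inside $\Lambda^a$, into a test set. It also moves any test set in it within a larger test set in $\Lambda^a$. This proves surjectivity and injectivity.

\emph{Step 2.} For an adapted triple let $B'=B_V\cap\{\|w\|<R\}$ and $Y=B'\cap\{\Sa_V<a\}$. We claim that the inclusion $E_V|_Y\subset\N$ and the Thom isomorphism induce an isomorphism
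$$H_k(Y)\cong H_{k+d_V}(\N,\N^0)\cong HM_k^{<a}.$$
By strict concavity, $\A$ has a unique maximum point $\varsigma(b)$ on each fiber of $E'=E_V|_{B'}$. It depends continuously on $b$, and $\A\circ\varsigma=\Sa_V\ge1$. Dilating the fibers from $\varsigma$ decreases $\A$, and drives it to $-\infty$ away from $\varsigma$. So the inclusions
$$\N\subset E'\setminus\varsigma(B'\setminus Y),\qquad\N^0\subset E'\setminus\varsigma(B')$$
are weak homotopy equivalences. By excision, the larger pair has the homology of $(E'|_Y,E'|_Y\setminus\varsigma(Y))$. This proves the claim. For a test set $Q\subset Y\cap\Lambda^a$, the map $\Psi_Q$ becomes the one induced by the inclusion $Q\subset Y$.

\emph{Step 3: $\Psi:\mathbb H_*^a\to HM_*^{<a}$ is an isomorphism.} Let $Q\subset\Lambda^a$ be a test set. Choose $a_1<a_2<a$ such that $a_1>\sup_Q\Sa$ and $[a_1,a)$ contains no critical value. Then $HM_*^{<a_1}=HM_*^{<a}$.

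Take $R$ large and apply Lemma~\ref{lem:convex}. Then take $R'$ and $V$ so large that $\phi_\tau$ has values in $\{\|w\|<R'\}$, that $V\supset V_0$ and $Q\subset B_V$, and that $(a_1,R,V)$ and $(a,R',V)$ are adapted. Let $Y_1\subset Y_2$ be the corresponding sets from Step 2. Their inclusion induces an isomorphism in homology. By Lemma~\ref{lem:convex} it is homotopic to $\phi_0$, which takes values in a test set $Q'\subset Y_2\cap\Lambda^a$. So $\Psi$ is onto.

If $\Psi_Q$ kills a class $\zeta\in H_*(Q)$, then $\zeta$ vanishes in $H_*(Y_1)$. Hence $(\phi_0)_*\zeta=0$ in $H_*(Q')$. By Lemma~\ref{lem:convex}(2) with $V=K$, the classes $\zeta$ and $(\phi_0)_*\zeta$ agree in $\mathbb H_*^a$. So $\Psi$ is injective.

Compatibility with increasing $a$ follows from Lemma~\ref{lem:stable}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AM05} A. Abbondandolo and P. Majer, \emph{A Morse complex for infinite dimensional manifolds, Part I}, Adv. Math. 197 (2005), 321--410.

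\bibitem{AM06} A. Abbondandolo and P. Majer, \emph{Lectures on the Morse complex for infinite-dimensional manifolds}, in: Morse theoretic methods in nonlinear analysis and in symplectic topology, Springer, 2006, 1--74.

\bibitem{AS06} A. Abbondandolo and M. Schwarz, \emph{On the Floer homology of cotangent bundles}, Comm. Pure Appl. Math. 59 (2006), 254--316.

\bibitem{AS09} A. Abbondandolo and M. Schwarz, \emph{A smooth pseudo-gradient for the Lagrangian action functional}, Adv. Nonlinear Stud. 9 (2009), 597--623.

\bibitem{AS14} A. Abbondandolo and M. Schwarz, \emph{Corrigendum: On the Floer homology of cotangent bundles}, Comm. Pure Appl. Math. 67 (2014), 670--691.

\bibitem{AS15} A. Abbondandolo and M. Schwarz, \emph{The role of the Legendre transform in the study of the Floer complex of cotangent bundles}, arXiv:1306.4087.

\bibitem{Abo} M. Abouzaid, \emph{Symplectic cohomology and Viterbo's theorem}, arXiv:1312.3354.

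\bibitem{ACS} L. Asselle, S. Cingolani and M. Starostka, \emph{Morse homology for strongly indefinite functionals on Banach spaces}, arXiv:2602.20863.

\bibitem{ASt20} L. Asselle and M. Starostka, \emph{The Palais--Smale condition for the Hamiltonian action on a mixed regularity space of loops in cotangent bundles and applications}, arXiv:2003.10133.

\bibitem{ASt22} L. Asselle and M. Starostka, \emph{Morse homology for the Hamiltonian action in cotangent bundles}, arXiv:2202.02324.

\bibitem{CZ} C. Conley and E. Zehnder, \emph{The Birkhoff--Lewis fixed point theorem and a conjecture of V. I. Arnold}, Invent. Math. 73 (1983), 33--49.

\bibitem{EE} J. Eells and K. D. Elworthy, \emph{Wiener integration on certain manifolds}, in: Problems in non-linear analysis (C.I.M.E., Varenna, 1970), Cremonese, 1971, 67--94.

\bibitem{Fl} A. Floer, \emph{Symplectic fixed points and holomorphic spheres}, Comm. Math. Phys. 120 (1989), 575--611.

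\bibitem{Kr} T. Kragh, \emph{The Viterbo transfer as a map of spectra}, arXiv:0712.2533.

\bibitem{Lip} M. Lipyanskiy, \emph{Semi-infinite cycles in Floer theory: Viterbo's theorem}, arXiv:0911.3714.

\bibitem{Mil} J. Milnor, \emph{Lectures on the $h$-cobordism theorem}, Princeton University Press, 1965.

\bibitem{Rab} P. Rabinowitz, \emph{Periodic solutions of Hamiltonian systems}, Comm. Pure Appl. Math. 31 (1978), 157--184.

\bibitem{RS} T. Runst and W. Sickel, \emph{Sobolev spaces of fractional order, Nemytskij operators, and nonlinear partial differential equations}, de Gruyter, 1996.

\bibitem{SW} D. Salamon and J. Weber, \emph{Floer homology and the heat flow}, Geom. Funct. Anal. 16 (2006), 1050--1138.

\bibitem{Sm} S. Smale, \emph{On gradient dynamical systems}, Ann. of Math. 74 (1961), 199--206.

\bibitem{Vit} C. Viterbo, \emph{Functors and computations in Floer homology with applications, Part II}, arXiv:1805.01316.

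\end{thebibliography}

\end{document}
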